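\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

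\begin{document}

\title[Approximation by groups with relations]
{On the rate of approximation of nondiscrete free groups by groups with relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghys asked how closely the generators of a nondiscrete free subgroup of a Lie
group can be approximated by elements satisfying a relation of length at most
$\ell$. Glutsyuk obtained a subexponential bound and recorded the expectation
that the true rate is exponential. We prove the exponential rate for dense
subgroups of all simple Lie groups: for every large $\ell$ in the noncompact
case, and for infinitely many $\ell$ in the compact case. More generally, we
prove it whenever the closure of the subgroup has at most one compact simple
factor, or the generators are algebraic matrices. In the remaining cases we
raise Glutsyuk's exponent from $0.18$ to $0.69$.
\end{abstract}

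\maketitle

\section{Introduction}

\subsection{Background}
Let $n\ge2$ be an integer, let $F$ be the free group of rank $n$, and let $G$ be
a Lie group with a left-invariant Riemannian metric. We write $|w|$ for the
length of a word $w\in F$. A tuple $\bg\in G^n$ is called \emph{free} if
$w(\bg)\ne1$ for all $w\neq1$, and \emph{nondiscrete} if it generates a
nondiscrete subgroup. We put
$$
\rho(\ell;\bg)=\inf\{\dist(\bg,\bh):\ \bh\in G^n,\ w(\bh)=1
\text{ for some } w\ne1 \text{ with } |w|\le\ell\}.
$$

Almost every tuple in a connected nonsolvable Lie group is free~\cite{Eps}.
Nevertheless, answering a question of Ghys, Glutsyuk~\cite{Glu} proved that
$\rho(\ell;\bg)\to0$ for every nondiscrete $\bg$. For $\mathrm{PSL}_2(\C)$ this
follows from earlier work of Sullivan~\cite{Sul}. Ghys also proposed to find the
best rate of approximation, in analogy with the approximation of irrational
numbers by rationals. In this direction, \cite[Theorem~1.5]{Glu} gives, for some
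$c=c(\bg)>0$ and all large $\ell$,
\begin{equation}\label{eq:Glu}
\rho(\ell;\bg)\le\exp(-c\ell^{\beta_0}),\qquad
\beta_0=\frac{\log1.5}{\log9}=0.184\ldots .
\end{equation}
The expectation stated in~\cite[Section~1.1]{Glu} is that the optimal rate is
exponential in $\ell$.

The bound~\eqref{eq:Glu} is derived from a theorem of Solovay--Kitaev type, which
says that words of length $O(s^\alpha)$ in dense generators form an
$e^{-s}$-net. Kuperberg~\cite{Kup} has since obtained every
$\alpha>1.440\ldots$, and Yehuda~\cite{Yeh} every $\alpha>1.137\ldots$ for
$\mathrm{SO}(3)$. An exponential rate by this route would need $\alpha=1$,
which is not known for general generators. We take a different route, which
does not require a net.

\subsection{Exponential approximation}
Let $\mathfrak h$ be the Lie algebra of the closure of the group generated by
$\bg$, and let $\mathfrak r$ be its radical. We call the simple ideals of
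$\mathfrak h/\mathfrak r$ the \emph{factors} of $\bg$. No arithmetic or
genericity assumption is made in our first two results.

\begin{theorem}\label{thm:noncompact}
Let $\bg\in G^n$ be nondiscrete, with no compact factor. Then there is $c>0$
such that $\rho(\ell;\bg)\le e^{-c\ell}$ for all sufficiently large $\ell$.
\end{theorem}

When a compact factor is present, we obtain the same rate infinitely often, as
in the classical statement about rational approximations.

\begin{theorem}\label{thm:compact}
Let $\bg\in G^n$ be nondiscrete, with at most one compact factor. Then there is
$c>0$ such that $\rho(\ell;\bg)\le e^{-c\ell}$ for infinitely many integers
$\ell$.
\end{theorem}

A tuple which generates a dense subgroup of a simple group has just one factor,
and this gives the following.

\begin{cor}\label{cor:simple}
Let $\bg$ generate a dense subgroup of a connected simple Lie group $G$. Then
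there is $c>0$ such that $\rho(\ell;\bg)\le e^{-c\ell}$ for infinitely many
$\ell$, and for all large $\ell$ if $G$ is not compact.
\end{cor}

The exponential rate cannot be improved.

\begin{theorem}\label{thm:lower}
Let $G$ be connected and nonsolvable. For almost every $\bg\in G^n$ we have
$\rho(\ell;\bg)\ge(2n)^{-\ell}$ for all sufficiently large $\ell$.
\end{theorem}

\subsection{Tuples with arbitrary factors}
For algebraic matrices no restriction on the factors is needed.

\begin{theorem}\label{thm:algebraic}
Let $G$ be a closed subgroup of $\mathrm{GL}_N(\R)$, and let $\bg\in G^n$ be a
free nondiscrete tuple of matrices with algebraic entries. Then there are
$c,C>0$ such that $e^{-C\ell}\le\rho(\ell;\bg)\le e^{-c\ell}$ for all
sufficiently large $\ell$.
\end{theorem}

For general tuples with two or more compact factors we do not reach the
exponential rate, and we do not know whether Theorem~\ref{thm:compact} holds for
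all large $\ell$; see Section~\ref{sec:hyp}. The following improvement
of~\eqref{eq:Glu} holds without exception.

\begin{theorem}\label{thm:general}
Let $\bg\in G^n$ be nondiscrete, and let
$\beta<\log_2\frac{1+\sqrt5}{2}=0.694\ldots$. Then
$\rho(\ell;\bg)\le\exp(-\ell^\beta)$ for all sufficiently large $\ell$.
\end{theorem}

All the upper bounds come from Proposition~\ref{prop:criterion}: if
$e^{\eps s}$ short words have $e^{-s}$-separated values, then a short relation
holds within distance $e^{-s}$. To prove it we approximate constants by digit
expansions in the field generated by the traces of words, and then turn the
resulting equations into a word. Separated words are easy to find for a
noncompact factor. For a compact factor we build them in
Section~\ref{sec:separated}, using the fact that a failure of separation
supplies unusually short words close to the identity.

Throughout, $U\ll V$ and $U=O(V)$ mean that $|U|\le CV$, where $C$ may depend on
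the group, on the tuple and on the parameters $\eps,\alpha$. We write
$U\asymp V$ if $U\ll V\ll U$. A set is \emph{$\delta$-separated} if its points
are at mutual distance at least $\delta$. A set of words is $\delta$-separated
if distinct words in it take values at distance at least $\delta$.

\section{Preliminaries}

\subsection{Reduction to a simple Lie algebra}
We write $[u,v]=uvu^{-1}v^{-1}$ for group elements.

\begin{lemma}\label{lem:comm}
Let $u,v\in F$ be nontrivial, and let $y_1,y_2\in F$ not commute. Then
$[u,yvy^{-1}]\ne1$ for some $y\in\{1,y_1,y_2\}$.
\end{lemma}

\begin{proof}
Otherwise $v$, $y_1vy_1^{-1}$ and $y_2vy_2^{-1}$ lie in the centraliser of $u$.
This is a maximal cyclic subgroup of $F$, hence malnormal, and so it contains
both $y_1$ and $y_2$.
\end{proof}

Let $\fs$ be a simple real Lie algebra and let $S$ be the identity component of
$\Aut(\fs)$, which has finite index. We call a tuple in $\Aut(\fs)$
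\emph{ample} if the closure of the group it generates contains $S$. The next
lemma is a quantitative form of the reduction used in~\cite{Glu}.

\begin{lemma}\label{lem:reduction}
Let $\bg\in G^n$ be free and nondiscrete, and let $\fs_1,\dots,\fs_k$ represent
the orbits of $F$ on the factors of $\bg$. Then $k\ge1$. The stabiliser of
$\fs_i$ in $F$ has a finite free basis which acts on $\fs_i$ as an ample tuple
$\bg_i$, and there is a constant $C$ such that
$$
\rho(C\ell;\bg)\le C\max_i\rho(\ell;\bg_i)
$$
whenever this maximum is at most $1/C$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of the group $\Gamma$ generated by $\bg$, and let $H^0$
be its identity component. Then $\Gamma\cap H^0$ is dense in $H^0\neq\{1\}$. The
kernel $H_1$ of the action of $H^0$ on $\mathfrak h/\mathfrak r$ is solvable and
normal in $H$. As $F$ has no nontrivial solvable normal subgroup, $k\ge1$.

For each $i$, form the graph whose vertices are the factors in the orbit of
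$\fs_i$, with an edge from $\mathfrak a$ to $g_j\mathfrak a$ labelled by the
isomorphism $g_j|_{\mathfrak a}$. A spanning tree determines a free basis of the
stabiliser, with one element for each edge outside the tree, and there are at
least two such edges. The group $H^0$ maps onto the product of the groups
$\Aut(\mathfrak a)^0$ over all factors $\mathfrak a$, so each $\bg_i$ is ample.
For the same reason, by moving $g_j$ within $g_jH^0$ we can perturb all the
labels independently. Hence any small perturbations of $\bg_1,\dots,\bg_k$ are
induced by one perturbation $\bh$ of $\bg$, of comparable size.

Choose $\bh$ so that each perturbed $\bg_i$ satisfies a relation of length at
most $\ell$. Let $F'\subset F$ be the subgroup of finite index which preserves
every factor. Taking bounded powers and conjugates, we get for every factor a
nontrivial word in $F'$, of length $O(\ell)$, whose value at $\bh$ acts
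trivially on that factor. Add to this list a fixed nontrivial word with value in
$H^0$. By Lemma~\ref{lem:comm} with $y_1,y_2\in F'$, an iterated commutator of
conjugates of these words is a nontrivial word $w$ of length $O(\ell)$ with
$w(\bh)\in H_1$. Replacing $w$ by a nontrivial word $[w,ywy^{-1}]$ moves
$w(\bh)$ one step down the derived series of $H_1$. After $O(1)$ replacements we
have $w(\bh)=1$.
\end{proof}

\subsection{Coordinates and traces}\label{sec:traces}
From here to the end of Section~\ref{sec:separated}, $\bg$ is a free ample tuple
in $\Aut(\fs)^n$. The words with values in $S$ form a normal subgroup $F^0$ of
finite index, and their values are dense in $S$. We often use the same letter
for a word and for its value at $\bg$.

We identify $X\in\fs$ with $\ad X$, and write $u\cdot X$ for the image of $X$
under a linear map $u$ of $\fs$. Thus $u\cdot X=uXu^{-1}$ for $u\in\Aut(\fs)$.
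We use an operator norm $\|\cdot\|$. For compact $\fs$ it is taken with respect
to the Killing form, so that it is bi-invariant.

Put $\K=\C$ if $\fs$ is a complex Lie algebra and $\K=\R$ otherwise, and let
$d=\dim_\K\fs$. The action of $S$ on $\fs$ is $\K$-linear and absolutely
irreducible. By Burnside's theorem the values of $F^0$ span
$E=\End_\K(\fs)$ over $\K$.

A connected real linear algebraic group is
unirational~\cite[Theorem~18.2]{Bor}. Hence there is a rational map $\chi$ which
takes a neighbourhood of $0$ in $\R^{\dim S}$ diffeomorphically onto a
neighbourhood of $\chi(0)=1$ in $S$. For $\bt=(t_1,\dots,t_n)\in\R^p$, where
$p=n\dim S$, put
$$
w(\bt)=w\bigl(g_1\chi(t_1),\dots,g_n\chi(t_n)\bigr).
$$
There is a polynomial $q$ with $q(0)=1$ such that
\begin{equation}\label{eq:poly}
q(\bt)^{|w|}w(\bt)\ \text{ is a matrix polynomial of degree } O(|w|).
\end{equation}
On a fixed neighbourhood of $0$, the function $w(\bt)$ and its first two
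derivatives are $e^{O(|w|)}$, and they are $O(|w|^2+1)$ if $\fs$ is compact.

For $w\in F^0$ we define the \emph{trace function}
$\tau_w(\bt)=d\,\tr_\K w(\bt)$. It is the trace of left multiplication by
$w(\bt)$ on $E$.

\begin{lemma}\label{lem:submersion}
There are $\K$-linear combinations $f_1,\dots,f_d$ of trace functions such that
$\mathbf f=(f_1,\dots,f_d)$ is a submersion from $\R^p$ to $\K^d$ at $0$.
\end{lemma}

\begin{proof}
Suppose that all trace functions have zero derivative at $0$ in some direction,
and denote this derivative by a dot. If $\sum c_iw_i(0)=0$, with $c_i\in\K$ and
$w_i\in F^0$, then differentiating $\sum c_i\tau_{w_iu}$ gives
$\tr\bigl((\sum c_i\dot w_i)u\bigr)=0$ for all $u\in F^0$. Hence
$\sum c_i\dot w_i=0$. So $w\mapsto\dot w$ extends to a derivation of $E$, and
$\dot w=Yw-wY$ for some $Y\in E$.

Since $Y-wYw^{-1}=\dot ww^{-1}\in\fs$, the component of $Y$ in an invariant
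complement of $\fs$ in $E$ commutes with $S$. It is therefore scalar, and we may
assume that $Y\in\fs$. After subtracting the direction of simultaneous
conjugation by $\exp(tY)$ we have $\dot w=0$ on $F^0$. If $x$ is a generator of
$F$, then differentiating $xwx^{-1}$ shows that $x^{-1}\dot x\in\fs$ commutes
with $S$, so that $\dot x=0$. Thus the directions under consideration form a
space of dimension at most $\dim S$.

Let $V$ be the $\K$-span of the differentials $D\tau_w(0)$. As $n\ge2$, we have
$\dim V\ge d$ if $\K=\R$, which is what we need. If $\K=\C$, we have
$\dim_\C(V+\overline V)\ge2d$. Write $V=(V\cap\overline V)\oplus V'$ and choose
a basis $e_1,e_2,\ldots$ of $V\cap\overline V$ consisting of real forms. A basis
of $V'$ together with $e_1+ie_2,e_3+ie_4,\ldots$ provides at least $d$ forms in
$V$ whose real and imaginary parts are linearly independent.
\end{proof}

The following lemma uses a classical device from the theory of polynomial
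identities; see Razmyslov~\cite{Raz}.

\begin{lemma}\label{lem:Capelli}
There is $\Theta\in\Z[F^0]$ with $\Theta(0)\ne0$ and the following property. For
fixed $k$ and any $w_1,\dots,w_k\in F^0$, the matrix function
$\tau_{w_1}\cdots\tau_{w_k}\Theta$ is a sum of $O(1)$ terms $\pm w(\bt)$, where
$w\in F^0$ and $|w|\le|w_1|+\dots+|w_k|+O(1)$.
\end{lemma}

\begin{proof}
Let $m=d^2$ and consider the Capelli polynomial
$$
\Phi=\sum_{\sigma}\sgn(\sigma)\,
Y_0X_{\sigma(1)}Y_1\cdots X_{\sigma(m)}Y_m .
$$
Take the $X_i$ to be all the matrix units $e_{a_ib_i}$, and take
$Y_i=e_{b_ia_{i+1}}$, with $b_0=a_{m+1}=1$. Then just one term is nonzero. By
multilinearity, $\Phi$ does not vanish at the values of some words of $F^0$, and
substituting these words defines $\Theta$. Since $\Phi$ is alternating in
$m=\dim E$ variables,
$$
\sum_{i=1}^m\Phi(X_1,\dots,w(\bt)X_i,\dots,X_m)
=\tau_w(\bt)\,\Phi(X_1,\dots,X_m).
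$$
It remains to apply this identity $k$ times.
\end{proof}

\subsection{Words close to a given element}

\begin{lemma}\label{lem:small}
For $s\ge1$ there is a nontrivial word $z\in F^0$ of length $O(s)$ with
$\|z-1\|\le e^{-s}$.
\end{lemma}

\begin{proof}
We first show that, for every letter $a$ and every nonempty open $V\subset S$,
some reduced word beginning with $a$ has its value in $V$. Choose distinct words
$w_j$, all with the same first letter $b$, whose values tend to $1$. Let $u$ be
a reduced word which begins with $a$ and does not end with $b^{-1}$, and let $v$
have its value in $V$. Then $uw_ju^{-1}v$ is as required for large $j$.

Let $U$ be a relatively compact open neighbourhood of $1$ in $S$. By
compactness, for every $x\in\overline U$ and every letter $a$ there is a reduced
word $y$ of length $O(1)$, beginning with $a$, such that $xy\in U$. Thus a word
with value in $U$ can be prolonged without cancellation in two ways, with
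different next letters, so that the value stays in $U$. This gives $2^m$
distinct words of length $O(m)$ with values in $U$. Two of these values are
within $O(2^{-m/\dim S})$ of each other, and we take their quotient.
\end{proof}

We also need the following case of~\cite[Theorem~1.2]{Kup}.

\begin{lemma}\label{lem:SK}
Let $\fs$ be compact and let $\alpha>\log2/\log\frac{1+\sqrt5}2$. For $s\ge1$,
every element of $S$ is within $e^{-s}$ of the value of a word in $F^0$ of
length $O(s^\alpha)$.
\end{lemma}

\section{From Separated Words to Relations}

\subsection{The criterion}

\begin{prop}\label{prop:criterion}
For every $\eps>0$ there is a constant $C$ with the following property. Let
$C\le s\le L$, and assume that $L\le s/\eps$, or that $\fs$ is compact and
$L\le s^2$. If $F^0$ contains an $e^{-s}$-separated set of at least $e^{\eps s}$
words of length at most $L$, then $\rho(CL;\bg)\le e^{-s}$.
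\end{prop}

We assume these hypotheses throughout the section, with $s$ large. In both
cases, words of length $O(L)$ have $C^2$-norm $e^{O(s)}$ near $0$. So we can fix
$C_0\ge2$ such that, at every point of the cube
$$
\fB=[-e^{-C_0s},e^{-C_0s}]^p,
$$
the given words are $\frac12e^{-s}$-separated and the word of
Lemma~\ref{lem:small} is within $2e^{-s}$ of~$1$.

Let $\bt_0\in\fB$. This point is chosen at the end, and all constants are
independent of it. A \emph{short polynomial} is an integer polynomial in trace
functions of words of length $O(L)$, whose degree, number of terms and
coefficients are $O(1)$. A \emph{short fraction} is a quotient $P/Q$ of short
polynomials with $|Q(\bt_0)|\ge e^{-O(s)}$, and its \emph{value} is its value at
$\bt_0$. Short fractions remain short under $O(1)$ arithmetic operations,
provided that we divide only by fractions whose values are at least $e^{-O(s)}$
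in modulus.

\subsection{Values of short fractions}
The proof of the next lemma adapts the ratio set argument of Guth, Katz and
Zahl~\cite{GKZ}; see also Edgar and Miller~\cite{EM}.

\begin{lemma}\label{lem:net}
There are $\delta$ with $\log(1/\delta)\asymp s$ and a family $\cN$ of short
fractions such that every $x\in\K$ with $|x|\le1$ is within $3\delta^2$ of the
value of a member of $\cN$.
\end{lemma}

\begin{proof}
Fix $u_1,\dots,u_{d^2}\in F^0$ whose values form a basis of $E$. As $w$ runs
over the given words, the vectors $(\tau_{wu_i}(\bt_0))_i$ are at mutual
distance $\gg e^{-s}$. Hence one of the coordinates takes at least
$e^{\eps s/d^2}$ values which are $e^{-2s}$-separated. We divide them by the one
of largest modulus. This gives a $\delta$-separated set $B$ of values of short
fractions, lying in the unit disc, with $\log|B|\gg s$ and
$\log(1/\delta)\asymp s$.

If $\K=\R$, put $I=\{0,1\}$. If $\K=\C$, then the trace is a nonconstant
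holomorphic function on $S$, so we can fix $w\in F^0$ with $\tau_w(0)\notin\R$.
In this case put $I=\{0,1,\omega,1+\omega\}$, where $\omega=\tau_w(\bt_0)$. Let
$\Pi$ be the convex hull of $I$.

Starting from $A_0=\{0\}$, we construct $\delta^3$-separated sets $A_j$. Let
$X_j$ be the set of those quotients $(a'-a)/(b-b')$, with $a,a'\in A_j$ and
distinct $b,b'\in B$, which lie within distance $1$ of $\Pi$. Suppose that some
point $\xi=(x+e)/2$, with $x\in X_j$ and $e\in I$, is at distance more than
$\delta^2$ from $X_j$. As $\xi$ is within $1/2$ of $\Pi$, it is then at distance
more than $\delta^2$ from all the quotients. Thus for $b\ne b'$ we have
$$
|(a+\xi b)-(a'+\xi b')|=|b-b'|\,\Bigl|\xi-\frac{a'-a}{b-b'}\Bigr|\ge\delta^3,
$$
and we put $A_{j+1}=A_j+\xi B$.

The set $A_j$ has $|B|^j$ elements, all of modulus $O(j)$, so
$|B|^j\ll j^2\delta^{-6}$. Therefore the process stops at some $j=O(1)$, and the
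points of this $X_j$ are values of short fractions. Moreover $0\in X_j$, and
each map $x\mapsto(x+e)/2$ sends $X_j$ into its $\delta^2$-neighbourhood. By
induction every finite sum $\sum_{i\ge1}e_i2^{-i}$ with $e_i\in I$ is within
$2\delta^2$ of $X_j$. These sums are dense in $\Pi$, and $O(1)$ translates of
$\Pi$ by $\Z$, or by $\Z+\Z\omega$, cover the unit disc of $\K$.
\end{proof}

\subsection{Equations with a stable solution}
We would like to solve the system $\mathbf f(\bt)=\mathbf f(\bt_0)$, but its
coefficients are not short fractions. We replace them by digit expansions. To
control the derivatives of these expansions we use the doubling argument of
Hyers~\cite{Hye}.

\begin{lemma}\label{lem:solve}
There are a constant $C_1$ and short polynomials $P_1,\dots,P_d$ with the
following property. For every continuous $\K^d$-valued function $\be$ on the
ball $|\bt-\bt_0|\le e^{-2C_0s}$ with $|\be|\le e^{-C_1s}$, the system
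$(P_1,\dots,P_d)=\be$ has a solution in this ball.
\end{lemma}

\begin{proof}
We may assume that the members of $\cN$ have values of modulus at most $2$. Fix
$M=e^{C_2s}$, with $C_2\ge C_0$, so that on the ball $|\bt-\bt_0|\le1/M$ their
denominators are at least $1/M$ in modulus and their first two derivatives are
at most $M$. We call a function \emph{tame} if it is an integer polynomial, with
bounded degree, number of terms and coefficients, in members of $\cN$ and in the
finitely many trace functions occurring in Lemma~\ref{lem:submersion}. On this
ball, tame functions are $O(1)$ and their first two derivatives are $O(M^2)$. A
tame function is \emph{null} if its value is $O(M^{-4})$. Below, $D$ denotes the
differential at $\bt_0$.

Choose $\lambda\in\cN$ with value within $3\delta^2$ of $\delta$. Every $x$ in
the unit disc can be written as $\nu(\bt_0)+\lambda(\bt_0)x'$ with $\nu\in\cN$
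and $|x'|\le1$. Repeating this $N=O(1)$ times, where $\delta^N\le M^{-4}$, we
get a tame function
$$
\xi_x=\nu_0+\nu_1\lambda+\dots+\nu_{N-1}\lambda^{N-1}
\qquad\text{with}\qquad\xi_x(\bt_0)=x+O(M^{-4}).
$$
Taking integer multiples, we define a tame $\xi_x$ with this property for all
$x=O(1)$.

We claim that, for each trace function $\tau$ occurring in
Lemma~\ref{lem:submersion},
\begin{equation}\label{eq:series}
D\tau=\sum_{k=1}^\infty c_kD\psi_k,\qquad
\psi_k\text{ null},\quad c_k\in\K,\quad\sum_{k=1}^\infty|c_k|\ll1 .
\end{equation}
Let first $\K=\R$. Put $x_0=\{\tau(\bt_0)\}$ and $x_{k+1}=\{2x_k\}$, where the
braces denote the fractional part. The functions
$$
\psi=\tau-\xi_{x_0}-\lfloor\tau(\bt_0)\rfloor
\qquad\text{and}\qquad
\psi'_k=2\xi_{x_k}-\xi_{x_{k+1}}-\lfloor2x_k\rfloor
$$
are null, uniformly in $k$. Since $D\xi_{x_k}$ is bounded independently of $k$,
a telescoping sum gives $D\tau=D\psi+\sum_{k\ge0}2^{-k-1}D\psi'_k$.

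If $\K=\C$, we take integer and fractional parts in each coordinate, and replace
each integer part $m_1+im_2$ by $m_1+m_2\xi_i$. This adds a bounded multiple of
$D\xi_i$ to the formula. But $\xi_i^2+1$ is null and
$D\xi_i=D(\xi_i^2+1)/(2\xi_i(\bt_0))$. This proves~\eqref{eq:series}.

The same representation holds for each $Df_j$. We truncate the series with error
at most $M^{-2}$. By Carath\'eodory's theorem on convex hulls, the finite sum
can be rewritten with $O(1)$ terms and bounded coefficients $c_k$. Then the
function $\phi_j=\sum\xi_{c_k}\psi_k$ is null and $D\phi_j=Df_j+O(M^{-2})$. By
Taylor's formula, $\boldsymbol\phi=(\phi_1,\dots,\phi_d)$ satisfies
\begin{equation}\label{eq:linear}
\boldsymbol\phi(\bt)=D\mathbf f\,(\bt-\bt_0)+O(M^{-4}),
\qquad|\bt-\bt_0|\le M^{-3}.
\end{equation}

Write $\phi_j=P_j/Q$, where $Q$ is a product of $O(1)$ denominators of members
of $\cN$. Choose $C_1$ so that $e^{-C_1s}\le M^{-4}|Q|$ on the ball
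in~\eqref{eq:linear}. By Lemma~\ref{lem:submersion}, $D\mathbf f$ has a
real-linear right inverse $J$ of norm $O(1)$. By~\eqref{eq:linear}, for a small
constant $c>0$ the map
$$
\mathbf y\longmapsto\mathbf y-(\boldsymbol\phi-\be/Q)(\bt_0+J\mathbf y)
$$
sends the ball $|\mathbf y|\le cM^{-3}$ of $\K^d$ into itself. It has a fixed
point by Brouwer's theorem, and this gives the required solution.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}
Let $C_3$ be a large constant. We start from the word of Lemma~\ref{lem:small}
and apply, $O(1)$ times, the substitution $z\mapsto[z,yzy^{-1}]$ of
Lemma~\ref{lem:comm}, with $y$ a generator. Each substitution replaces the
distance to $1$ by at most a constant times its square. We obtain a nontrivial
word $z$ of length $O(L)$ with
$$
z(\bt)=\exp Z(\bt),\qquad\|Z(\bt)\|\le e^{-C_3s},\qquad\bt\in\fB .
$$

By~\eqref{eq:poly} and the freeness of $\bg$, the function $q^{|z|}(z-1)$ is a
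nonzero matrix polynomial of degree $O(L)$. Choose a ball $\fB_0\subset\fB$ of
radius $e^{-2C_0s}$, within $O(e^{-2C_0s})$ of a point where the norm of this
polynomial attains its maximum on $\fB$. We take $\bt_0$ to be the centre of
$\fB_0$. By Markov's inequality for derivatives, the polynomial differs on
$\fB_0$ from its value at that point by $O(L^2e^{-C_0s})$ times the maximum.
Hence, as $s\to\infty$, we have $Z\ne0$ and $Z/\|Z\|=Z_0+o(1)$ on $\fB_0$, for
some unit vector $Z_0$.

The $S$-orbit of a nonzero vector spans $\fs$, and $\Theta(0)\ne0$. By the
compactness of the unit sphere, there are words $u_0,\dots,u_d\in F^0$ of length
$O(1)$ such that the vectors
$$
V_j(\bt)=(u_j\Theta u_0)(\bt)\cdot Z(\bt)/\|Z(\bt)\|,\qquad j=1,\dots,d,
$$
form a $\K$-basis of $\fs$, with determinant $\gg1$ in modulus, for all
$\bt\in\fB_0$. Take $P_1,\dots,P_d$ from Lemma~\ref{lem:solve}. By
Lemma~\ref{lem:Capelli},
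$$
\sum_{j=1}^dP_j(\bt)\,(u_j\Theta u_0)(\bt)=\sum_k\sigma_kw_k(\bt),
\qquad\sigma_k=\pm1,
$$
with $O(1)$ words $w_k$ of length $O(L)$. These two bounds do not depend on
$C_3$. The word
$$
W=\prod_kw_kz^{\sigma_k}w_k^{-1}
$$
has length $O(L)$. By the Campbell--Hausdorff formula, on $\fB_0$ we have
$$
\log W(\bt)=\sum_k\sigma_kw_k\cdot Z+O\bigl(e^{O(s)}\|Z\|^2\bigr)
=\|Z\|\sum_{j=1}^d(P_j-e_j)V_j ,
$$
where $\be=(e_1,\dots,e_d)$ is continuous and $|\be|\le e^{O(s)-C_3s}$. We fix
$C_3$ so that $|\be|\le\frac12e^{-C_1s}$. Then Lemma~\ref{lem:solve} gives a
point of $\fB_0$ at which $W=1$. Applied to $\be$ plus a small nonzero constant
vector, it gives a point at which $W\ne1$. Thus $W$ is a nontrivial word, and
the proposition follows. \qed

\section{Construction of Separated Words}\label{sec:separated}

\subsection{The noncompact case}
Here a standard ping-pong argument is enough.

\begin{lemma}\label{lem:pingpong}
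Let $\fs$ be noncompact. For every $m\geq 1$, the group $F^0$ contains an
$e^{-O(m)}$-separated set of $2^m$ words of length $O(m)$.
\end{lemma}

\begin{proof}
Choose a nonzero $X\in\fs$ which is diagonalisable over $\R$, and let $V$ be its
top eigenspace. As $t\to\infty$, the map $\exp(tX)$ contracts a small closed
ball $B$ about $V$ in the Grassmannian to the point $V$. Since $V$ is not an
ideal, some $u\in S$ moves it to another interior point of $B$. For large $t$,
the maps $\exp(tX)$ and $u\exp(tX)$ send $B$ to disjoint subsets of its
interior. By density, so do two words $a_0,a_1\in F^0$. Their inverses are
Lipschitz maps, so distinct products $x,y$ of $m$ factors from $\{a_0,a_1\}$
satisfy $\dist(xV,yV)\ge e^{-O(m)}$. Finally,
$\dist(xV,yV)\ll\|x^{-1}\|\,\|x-y\|$.
\end{proof}

\subsection{Words at a prescribed distance from the identity}
In the rest of this section $\fs$ is compact. We follow Kuperberg~\cite{Kup} in
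adjusting the size of a commutator by conjugation, and in using higher
commutators that are shorter than iterated ones, as studied by Elkasapy and
Thom~\cite{ET}.

For unit vectors $X,Y\in\fs$, consider the functions $\|[X,u\cdot Y]\|$ and
$\|[X,[X,u\cdot X]]\|$ of $u\in S$. Each has a zero, since any two vectors can
be conjugated into one Cartan subalgebra. Neither vanishes identically, since
orbits span $\fs$ and $\ad X$ is a nonzero skew-symmetric operator. By
compactness and connectedness, both take all values in $[0,27\kappa]$, for some
$\kappa\in(0,1/27]$ independent of $X$ and $Y$. We say that a word $x$ has
\emph{level} $m$ if
$$
e^{-m-1}<\kappa\|x-1\|\le e^{-m}.
$$
Let $m_0$ be a large integer constant. By density, every integer $m\ge m_0$ is
the level of some word, and such words lie in $F^0$. We define the \emph{cost}
$c(m)$ as the least length of a word of level $m$, plus a large constant $C_4$.
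Put $\gamma=\log8/\log3$, so that $2/\gamma>1.056$.

\begin{lemma}\label{lem:levels}
For integers $m,m'\ge m_0$ and $k\ge1$ we have
$$
c(m+m')\le2c(m)+2c(m'),\qquad c(3m)\le8c(m),\qquad c(km)\ll k^\gamma c(m).
$$
\end{lemma}

\begin{proof}
Let $x=\exp X$ and $y=\exp Y$ have levels $m$ and $m'$. Then
$$
[x,uyu^{-1}]=1+[X,u\cdot Y]+O(e^{-m_0}\|X\|\|Y\|).
$$
We can choose $u\in S$ with $\kappa\|[X,u\cdot Y]\|=e^{-m-m'-1/2}$, because this
prescribes for $\|[X,u\cdot Y]\|/(\|X\|\|Y\|)$ a value in $[\kappa/9,9\kappa]$.
Replacing $u$ by a sufficiently close word of bounded length, we get a word of
level $m+m'$.

Similarly, with $y=uxu^{-1}$ we have
$[x,[x,y]]=1+[X,[X,u\cdot X]]+O(\|X\|^4)$, and a word $u$ of bounded length
makes the level equal to $3m$. This commutator is conjugate to
$$
xyx^{-1}y^{-1}x^{-1}yxy^{-1},
$$
which has the same level and only eight factors. The constant $C_4$ absorbs the
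lengths of the words $u$, and the first two inequalities follow.

If $3^j\le k<3^{j+1}$, write $k=e3^j+k'$ with $e\in\{1,2\}$ and $k'<3^j$. Then
$c(km)\le8^{j+1}c(m)+2c(k'm)$, where the last term is omitted if $k'=0$. By
induction, $c(km)\le\frac43\,8^{j+1}c(m)$.
\end{proof}

\subsection{Enlarging a separated set}

\begin{lemma}\label{lem:Remez}
There is $\nu\in(0,1]$ with the following property. For all endomorphisms
$N\ne0$ and $Y$ of the vector space $\fs$, all nonzero $Z\in\fs$ and all
$\eta>0$, the set of $u\in S$ with $\|(Nu)\cdot Z-Y\|\le\eta\|N\|\|Z\|$ has Haar
measure $O(\eta^\nu)$.
\end{lemma}

\begin{proof}
The function $f(u)=(Nu)\cdot Z-Y$ has mean $-Y$. So, by irreducibility and
compactness, $\sup\|f\|\ge\frac12\sup\|(Nu)\cdot Z\|\gg\|N\|\|Z\|$. Cover $S$ by
finitely many translates of the image of a cube under $\chi$. The functions $f$
lie in a fixed finite-dimensional space of analytic functions, so the supremum
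on each translate is $\gg\sup\|f\|$. On each translate, $f$ is a matrix
polynomial of bounded degree divided by a fixed nonvanishing polynomial. Now
apply the Remez inequality of~\cite{BG}: if $P\neq 0$ has degree $m\geq1$, then
$|P|\le\eta\sup|P|$ on a proportion $O(\eta^{1/m})$ of a cube.
\end{proof}

The next lemma converts many cheap levels into many separated words. Its proof
is a random projection argument carried out one scale at a time, in the spirit
of Marstrand~\cite{Mar} and Hochman~\cite{Hoc}. The first step uses padded
random partitions, as in Mendel and Naor~\cite{MN}.

\begin{lemma}\label{lem:enlarge}
Let $s$ be sufficiently large. Let $\cA\subset F^0$ be an $e^{-s}$-separated set
of words of length at most $L$, and let $T\subset[m_0,s]$ be a set of integers
of cost at most $L$. Assume that $L$, $|T|$ and $\log|\cA|$ are all at least
$(\log s)^2$. Then there is an $e^{-3s}$-separated set $\cA'\subset F^0$ with
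$\log|\cA'|\gg|T|$, whose words have length
$$
O\bigl(L+L|T|/\log|\cA|\bigr).
$$
\end{lemma}

\begin{proof}
Put $k=\lceil s\rceil$, $b=\lceil4/\nu\rceil$, $\theta=k^{-b}$ and
$\delta=e^{-3s}$. Discarding $O(\log s)$ elements of $T$, we may assume that
$e^{-t}\le\theta^4$ for all $t\in T$.

\subsubsection*{Step 1: a tree}
We regard matrices as points of $\R^{d^2}$. Take the standard nested grids of
cubes of side $\theta^j$, $j\ge0$, called $j$-cubes, and shift them all by one
uniformly random vector in $[0,1]^{d^2}$. Let $J$ be the least integer with
$d\theta^J<e^{-s}$. Then $J\le s$, and a $J$-cube contains at most one point of
$\cA$. With probability $1-O(J\theta)$, a given point is at distance at least
$\theta^{j+1}$ from the boundary of its $j$-cube for all $j\le J$. Fix a shift
for which this holds for half of $\cA$. We keep only such points, and only those
in the $0$-cube containing most of them.

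The occupied cubes form a tree in which a vertex has at most $\Delta=k^{bd^2}$
children. Put $\sigma=1/(bd^2)$. For $n_1\ge\dots\ge n_\Delta\ge0$ we have
$$
n_1^\sigma+\dots+n_k^\sigma\ge(n_1+\dots+n_\Delta)^\sigma;
$$
by concavity it is enough to check this when all nonzero $n_i$ are equal. By
induction on the height, such a tree with $m$ leaves has a subtree with at least
$m^\sigma$ of these leaves and at most $k$ children at each vertex. So we find
$A\subset\cA$, with $\log|A|\gg\log|\cA|$, such that every $j$-cube contains at
most $k$ of the $(j+1)$-cubes meeting $A$.

Two points $x,x'\in A$ \emph{split at $j$} if they lie in the same $j$-cube but
in different $(j+1)$-cubes. In this case $j<J$ and
\begin{equation}\label{eq:split}
\theta^{j+2}\ll\|x-x'\|\ll\theta^j .
\end{equation}
Let $p_j(x)$ be the proportion of the points of $A$ in the $j$-cube of $x$ which
lie in its $(j+1)$-cube. Then $\prod_{j<J}p_j(x)=1/|A|$.

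We prove the following claim. \emph{If $B\subset S$ is nonempty and
$\delta$-separated, and $\log|B|\le|T|/(60b)$, then for some word $z\in F^0$ of
length at most $3L$ the set $\{yxzx^{-1}:x\in A,\ y\in B\}$ has a
$\delta$-separated subset with $\gg|A|^{1/2}|B|$ elements.} The lemma follows by
starting with $B=\{1\}$ and applying the claim until its hypothesis fails. This
takes $O(1+|T|/\log|A|)$ steps, and each step adds at most $5L$ to the lengths.

\subsubsection*{Step 2: crowded scales}
Let $B(y,r)$ be the set of points of $B$ within distance $r$ of $y$. For
$t\in T$ and $0\le j<J$ put
$$
r_+=e^{-t}\theta^{j-1},\qquad r_-=e^{-t}\theta^{j+4},
$$
and note that $r_-\ge\delta$. We call $(t,j)$ \emph{crowded for $y\in B$} if
$|B(y,3r_+)|>k|B(y,r_-)|$.

Fix $y$ and $j$, and put $h=\lceil\log(3r_+/r_-)\rceil\le6b\log k$. As $t$ runs
over a residue class modulo $h$, the intervals $(r_-,3r_+)$ are disjoint, so the
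product of the ratios $|B(y,3r_+)|/|B(y,r_-)|$ is at most $|B|$. Hence $(t,j)$
is crowded for at most $6b\log|B|\le|T|/10$ values of $t$. It follows that, for
any $x\in A$ and $y\in B$, at least four fifths of all $t\in T$ satisfy
\begin{equation}\label{eq:weight}
\sum_{j:\ (t,j)\text{ crowded for }y}\log\frac1{p_j(x)}\le\frac12\log|A|.
\end{equation}

Next, consider the points $y'\in B(y,r_+)$ for which $(t,j)$ is not crowded. For
each of them $B(y',r_-)\subset B(y,2r_+)\subset B(y',3r_+)$, so $B(y',r_-)$
contains at least a proportion $1/k$ of $B(y,2r_+)$. Therefore these points are
covered by at most $k$ balls of radius $2r_-$ with centres in $B$.

\subsubsection*{Step 3: collisions}
For $t\in T$ fix a word $\exp Z_t$ of level $t$ and length at most $L$. By
Lemma~\ref{lem:SK} with $\alpha=3/2$, we can assign measurably to each $u\in S$
a word $\tilde u\in F^0$ of length at most $L$ with
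$\|\tilde u-u\|\le\theta^4$. Put $Z=\tilde u\cdot Z_t$, $z=\exp Z$ and
$$
\pi(x,y)=yxzx^{-1}=y\exp(x\cdot Z).
$$
We say that $(x,y)$ and $(x',y')$ \emph{collide} if
$\|\pi(x,y)-\pi(x',y')\|\le2\delta$.

Fix $x,y,t$, and let $u$ be Haar distributed. We show that the following holds
with probability $1-o(1)$:
\begin{equation}\label{eq:isolated}
\begin{gathered}
\text{if $(x',y')$ collides with $(x,y)$ and $x,x'$ split at $j$,}\\
\text{then $(t,j)$ is crowded for $y'$.}
\end{gathered}
\end{equation}
For small $U,V$ we have
$e^Ue^{-V}=1+U-V+O\bigl(\|U-V\|(\|U\|+\|V\|)\bigr)$. So by~\eqref{eq:split} a
collision as in~\eqref{eq:isolated} gives
$$
y'^{-1}y-1=(x'-x)\cdot Z+O(r_-),
$$
and in particular $y'\in B(y,r_+)$. Suppose that $(t,j)$ is not crowded for
$y'$. Replace $y'$ by one of the at most $k$ centres $y''$ from Step~2. Replace
$x'$ by a fixed point $x''\in A$ of its $(j+4)$-cube, for which there are at
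most $k^4$ possibilities. Finally replace $\tilde u$ by $u$. We obtain
$$
\|((x''-x)u)\cdot Z_t-(y''^{-1}y-1)\|\ll r_-\ll\theta^2\|x''-x\|\|Z_t\|,
$$
because $x$ and $x''$ also split at $j$. The lists of possible $x''$ and $y''$
do not depend on $u$. By Lemma~\ref{lem:Remez}, the probability
that~\eqref{eq:isolated} fails is $O(Jk^5\theta^{2\nu})=O(k^{-2})$.

\subsubsection*{Step 4: counting}
By Steps~2 and~3 we can fix $t$ and $u$ so that the set $\Omega$ of pairs
satisfying both~\eqref{eq:weight} and~\eqref{eq:isolated} has at least
$|A||B|/2$ elements. Consider the pairs in $\Omega$ which $\pi$ maps into a
given ball of radius $\delta$, and let $A_0$ be the set of their first
coordinates. Any two of these pairs collide. For one of them, $(x,y)$, let
$I(x)$ be the set of $j$ at which $x$ splits from another point of $A_0$.
Property~\eqref{eq:isolated} of the other pairs shows that $(t,j)$ is crowded
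for $y$ whenever $j\in I(x)$. Thus by~\eqref{eq:weight}
$$
\prod_{j\in I(x)}p_j(x)\ge|A|^{-1/2}.
$$
On the other hand, the sum of these products over $x\in A_0$ is at most $1$.
Indeed, the factors correspond to the branching vertices of the tree spanned by
$A_0$, and at each such vertex the proportions of the children sum to at most
$1$. Hence $|A_0|\le|A|^{1/2}$.

Since $B$ is $\delta$-separated, each $x\in A_0$ occurs in $O(1)$ of our pairs.
So a maximal $\delta$-separated subset of $\pi(\Omega)$ has $\gg|A|^{1/2}|B|$
elements, and the claim follows.
\end{proof}

\subsection{Choice of the scales}
For large $L$, let $a(L)$ be the largest integer such that all integers in
$[m_0,a(L)]$ have cost at most $L$. Let $M(L)$ be the largest integer of cost at
most $L$. Clearly $a(L)\le M(L)$ and $a(L)\to\infty$. As $\bg$ is free,
\begin{equation}\label{eq:ball}
\text{the words in $F^0$ of length at most $L/3$ are $e^{-M(L)}$-separated.}
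\end{equation}
Their number grows exponentially, so $L\ll M(L)$ by a volume comparison.

\begin{lemma}\label{lem:Loj}
If $L$ is a large integer and $\rho(L;\bg)>2^{-L}$, then $M(L)\le L^{O(1)}$.
\end{lemma}

\begin{proof}
A compact simple Lie algebra has a basis with rational structure constants. In
this basis $\Aut(\fs)$ is a compact algebraic set defined over $\Q$, and
inversion on it is a polynomial map. Let $0<|w|\le L$. Let $\mu$ be the minimum
of the sum of the squares of the entries of $w(\bh)-1$, over all
$\bh\in\Aut(\fs)^n$ at Euclidean distance at least $3^{-L}$ from every solution
of $w=1$ in $\Aut(\fs)^n$. These $\bh$ form a compact set containing $\bg$, and
$\mu>0$.

The set $\{\mu\}$ is defined by a first-order formula with $O(1)$ variables and
$O(1)$ integer polynomials, whose degrees and coefficient bit lengths are
$O(L)$. By effective quantifier elimination~\cite[Theorem~14.16]{BPR}, it is
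also defined without quantifiers, by integer polynomials whose degrees and bit
lengths are $L^{O(1)}$. One of these polynomials is nonzero and vanishes at
$\mu$. Hence $\mu\ge\exp(-L^{O(1)})$, and so
$\|w(\bg)-1\|\ge\exp(-L^{O(1)})$.
\end{proof}

\begin{prop}\label{prop:compact}
There is $c>0$ such that $\rho(\ell;\bg)\le e^{-c\ell}$ for infinitely many
integers $\ell$.
\end{prop}

\begin{proof}
We may assume that $\rho(L;\bg)>2^{-L}$ for all large integers $L$, so that
$M(L)\le L^{O(1)}$. For a large integer $L$ write
$$
a=a(L),\qquad M=M(L),\qquad K=\lceil2M/a\rceil\le3M/a .
$$
For an integer $k\ge1$, every integer $m\in[m_0,ka]$ has the form
$i\lceil a/2\rceil+r$ with $0\le i\le2k$ and $m_0\le r\le a$. Thus
Lemma~\ref{lem:levels} gives a constant $C_5\ge1$ such that
\begin{equation}\label{eq:grid}
c(m+jM)\le C_5k^\gamma L,\qquad m_0\le m\le ka,\quad0\le j\le k .
\end{equation}
For $k=K$ the numbers $m+jM$ include all integers in $[m_0,KM]$. Hence
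\begin{equation}\label{eq:growth}
a(L')\ge KM\ge K^2a(L)/3,\qquad\text{where }L'=\lceil C_5K^\gamma L\rceil .
\end{equation}

Iterate the map $L\mapsto L'$. If $K\to\infty$ along the resulting sequence,
then~\eqref{eq:growth} eventually gives $a(L')/a(L)\ge(L'/L)^{1.05}$. Otherwise
$K$ is bounded along a subsequence. So there are arbitrarily large $L$ for which
$$
\text{(i)}\quad K\ll1\qquad\text{or}\qquad\text{(ii)}\quad a\ge L^{1.04}.
$$
Fix such an $L$ and put $s_*=KM$. Then $L\ll s_*\le L^{O(1)}$. We define
numbers $E_0=L,E_1,\dots,E_r=s_*$, with $r=O(1)$, such that
\begin{equation}\label{eq:chain}
L\le E_i\ll E_{i+1}\ll\min\{E_ia/L,\ s_*\},\qquad0\le i<r .
\end{equation}
In case~(i) we have $s_*\ll a$ and take $r=1$. In case~(ii) we take
$E_{i+1}=\min\{E_ia/L,s_*\}$, and reach $s_*$ in $O(1)$ steps because
$a/L\ge L^{0.04}$.

For $i<r$ apply~\eqref{eq:grid} with
$k=\min\{K,\lceil(E_i/L)^{1/2}\rceil\}$, keeping only those $m$ with $m\le M$.
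The numbers $m+jM$ are then distinct, lie in $[m_0,2s_*]$ and have cost
$O(E_i)$. Since $ka\le3M$, their number is
$$
\gg k^2a\gg\min\{E_ia/L,\ s_*\}.
$$
By~\eqref{eq:chain} we can choose a set $T_i$ of them with
$|T_i|\asymp E_{i+1}$.

We now construct $e^{-O(s_*)}$-separated sets $\cA_i\subset F^0$ of words of
length $O(E_i)$, with $\log|\cA_i|\gg E_i$. The set $\cA_0$ is given
by~\eqref{eq:ball}. Lemma~\ref{lem:enlarge}, applied to $\cA_i$ and $T_i$ with
$s$ a suitable constant multiple of $s_*$, gives $\cA_{i+1}$. Its size
assumptions hold because $\log s_*\ll\log L$. The implied constants stay bounded
because $r=O(1)$.

Finally, $\cA_r$ satisfies the hypothesis of Proposition~\ref{prop:criterion},
with both parameters comparable to $s_*$ and with $\eps$ independent of $L$.
Since $s_*$ is arbitrarily large, the result follows.
\end{proof}

\section{Proofs of the Main Results}

If a tuple is not free, then $\rho$ vanishes at it for large $\ell$. So in
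proving the upper bounds we may assume that $\bg$ is free. By
Lemma~\ref{lem:reduction} it is then enough to bound $\rho(\ell;\bg_i)$, at the
same $\ell$, for all the tuples $\bg_i$ which are free.

\subsection{Proof of Theorems~\ref{thm:noncompact} and~\ref{thm:compact}}
If $\fs_i$ is noncompact, then Lemma~\ref{lem:pingpong} and
Proposition~\ref{prop:criterion} give $\rho(\ell;\bg_i)\le e^{-c\ell}$ for all
large $\ell$. If $\fs_i$ is compact, then Proposition~\ref{prop:compact} gives
this for infinitely many $\ell$. Both theorems follow.

\subsection{Proof of Theorem~\ref{thm:lower}}
The group $G$ maps onto a group $S$ of the kind considered above. This
homomorphism is Lipschitz, preserves relations and pulls null sets back to null
sets. So we may work in a fixed ball in one of countably many charts of $S^n$ of
the form used in~\eqref{eq:poly}.

Let $0<|w|\le\ell$. The analytic map $w$ is not identically $1$ on $S^n$,
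by~\cite{Eps}. Hence the solutions of $w=1$ lie in the zero set of a nonzero
polynomial of degree $O(\ell)$. By Wongkew's bound~\cite{Won}, for $\eta<1$ the
$\eta$-neighbourhood of such a set meets our ball in measure $O(\ell^p\eta)$.
There are $O((2n-1)^\ell)$ words to consider. We take $\eta=(2n-1/2)^{-\ell}$
and apply the Borel--Cantelli lemma.

\subsection{Proof of Theorem~\ref{thm:algebraic}}
For any tuple $\bh$ of invertible algebraic matrices, Liouville's inequality
gives
\begin{equation}\label{eq:Liouville}
w(\bh)=1\qquad\text{or}\qquad\|w(\bh)-1\|\ge e^{-O(|w|)}.
\end{equation}
The map $w$ has Lipschitz constant $e^{O(|w|)}$ near $\bg$, and the lower bound
follows.

As a module over the stabiliser of $\fs_i$, the space $\fs_i\otimes_\R\C$ is a
semisimple subquotient of $\mathfrak{gl}_N(\C)$. A composition series of
$\mathfrak{gl}_N(\overline\Q)$ remains a composition series over $\C$. So in a
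suitable basis of $\fs_i\otimes_\R\C$ the tuple $\bg_i$ has algebraic entries,
and~\eqref{eq:Liouville} applies to it. If $\bg_i$ is free, then for a small
constant $c>0$ its words of length at most $cs$ are $e^{-s}$-separated. Thus
Proposition~\ref{prop:criterion} applies with $L=s$ for all large $s$, which
gives the upper bound.

\subsection{Proof of Theorem~\ref{thm:general}}
Only the compact $\fs_i$ remain to be considered. We may assume that
$\beta>1/2$, and fix $\alpha<1/\beta$ as in Lemma~\ref{lem:SK}. By that lemma
and a volume comparison, the words of length $O(s^\alpha)$ in $\bg_i$ include an
$e^{-s}$-separated set of at least $e^s$ words in $F^0$.
Proposition~\ref{prop:criterion} gives $\rho(Cs^\alpha;\bg_i)\le e^{-s}$ for all
large $s$, and the theorem follows.

\section{The hypotheses of Theorems~\ref{thm:noncompact}
and~\ref{thm:compact}}\label{sec:hyp}

Nondiscreteness cannot be dropped, since the generators of a Schottky group
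remain free under small perturbations. The assumption $n\ge2$ is also needed: a
rotation of the circle with a badly approximable rotation number is at distance
$\gg\ell^{-2}$ from all rotations of order at most $\ell$.

We have no reason to think that the restriction on compact factors is necessary.
It arises because Proposition~\ref{prop:compact} provides only a sequence of
scales, and we cannot show that the sequences belonging to two different factors
meet. By Proposition~\ref{prop:criterion}, the exponential bound for all
nondiscrete tuples and all large $\ell$ would follow from this statement: for
every free tuple generating a dense subgroup of a compact simple group, there is
$\eps>0$ such that for all large $s$ the words of length at most $s/\eps$
include an $e^{-s}$-separated set of at least $e^{\eps s}$ words. The statement
holds for every tuple which is Diophantine in the sense of Gamburd, Jakobson and
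Sarnak~\cite{GJS}, that is, which satisfies~\eqref{eq:Liouville}.

Finally, suppose that all compact factors are isomorphic to $\mathfrak{so}(3)$,
as for dense subgroups of $\mathrm{SO}(4)$. Then the theorem of
Yehuda~\cite{Yeh} can replace Lemma~\ref{lem:SK} in the last proof, and
Theorem~\ref{thm:general} holds for every $\beta<0.879$.

\end{document}
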